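\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tO}{\tilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\IGL}{IGL}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Computing the Wiener Index and the Inverse Geodesic Length\\
in Unweighted Planar Graphs in $\tO(n^{7/5})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Wiener index of an unweighted, undirected planar graph with $n$ vertices can be computed in $\tO(n^{7/5})$ time. With unit-cost exact arithmetic, the same bound holds for the inverse geodesic length and for the entire distance distribution. The previous bounds were $\tO(n^{5/3})$ for the Wiener index and $\tO(n^{9/5})$ for the inverse geodesic length. The new running time is polynomially smaller than $n^{3/2}$, the number of distances between a planar separator and the rest of the graph. The main tool is a triangulation of the faces whose size is controlled by the combinatorics of weakly separated sets.
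\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected, undirected graph with $n$ vertices and unit-length edges, and let $d_G$ be its distance function. The \DEF{Wiener index} and the \DEF{inverse geodesic length}, or Harary index, are
\[
 W(G)=\sum_{uv\in\binom V2} d_G(u,v),\qquad
 \IGL(G)=\sum_{uv\in\binom V2}\frac1{d_G(u,v)}.
\]
Both are determined by the \DEF{distance distribution}, which records the number of pairs at each distance.

Planar graphs may need separators with $\Theta(\sqrt n)$ vertices. An algorithm that inspects the distance from every vertex to every separator vertex then needs $\Omega(n^{3/2})$ time, and the known algorithms for these indices inspect at least that many distances. We show that fewer suffice.

\paragraph{Our contribution.}
Let $K$ be a commutative ring, let $z\in K$ be given with its inverse, and let $w\colon V\to K$. For a planar graph $G$ we compute
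\[
 \sum_{b\in V}w(b)\,z^{d_G(a,b)}\qquad\text{for all }a\in V
\]
with $\tO(n^{7/5})$ operations.\footnote{The notation $\tO$ omits polylogarithmic factors.} No assumption is made on the degrees, the face sizes or the diameter. This has the following consequences.
\begin{itemize}
\item The Wiener index, and the sum of the distances from each vertex, can be computed in $\tO(n^{7/5})$ time on the Word RAM.
\item With unit-cost exact arithmetic, as assumed by Cabello~\cite{igl}, the distance distribution and $\IGL(G)$ can be computed in $\tO(n^{7/5})$ time.
\item On the Word RAM, $\IGL(G)$ can be computed with relative error $\eps$ in $\tO(n^{7/5})\log^{O(1)}(1/\eps)$ time, and the exact distance distribution in $\tO(n^{16/9})$ time.
\end{itemize}

We combine two ways of summing over the pairs that are split by a separator. Across a cut with $k$ edges we spend $\tO(nk)$ time. Across a fundamental cycle of length $L$ in a breadth-first search tree we spend only $\tO(n+L^2)$ time. Cuts with $O(n/D)$ edges in total reduce the problem to graphs of radius $O(D)$. For $D\ge\sqrt n$, cycles handle those graphs in $\tO(nD^{2/3})$ time. We take $D=n^{3/5}$.

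For a cycle, we recursively split one side into groups of vertices with similar distances to the cycle, and we compress the other side separately for each group. Large faces obstruct the splitting, because a curve may pass through few faces while the distances to the cycle change a lot along it. Filling each face with a grid would take quadratic size. We show that all the faces together can be filled with $O(n+L^2)$ suitable triangles.

\paragraph{Comparison to related work.}
Cabello~\cite{cab} gave the first truly subquadratic algorithm for the diameter and the Wiener index of planar graphs, and Gawrychowski et al.~\cite{gkmsw} improved the running time to $\tO(n^{5/3})$. Cabello~\cite{igl} then computed $\IGL$ in $\tO(n^{9/5})$ time, and left open sums like $\sum\sqrt{d_G(u,v)}$. These algorithms allow arbitrary edge lengths, while ours does not. However, we know of no better published bounds for the two indices in the unit-length case. In that case the distance distribution gives the sum of any function of the distances. Gaspers and Lau~\cite{gl} compute it in $O(n^{3/2+\eps})$ time for graphs of bounded treewidth. We are not aware of a previous truly subquadratic bound for planar graphs.

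The closest recent works concern the diameter. Fredslund-Hansen, Mozes and Weimann~\cite{fmw} showed that the distance patterns of Li and Parter~\cite{lp} are weakly separated, so that a face of length $L$ has $O(L^2)$ patterns. Merging vertices with equal patterns, they obtain $\tO(n^{8/5})$ time for unit lengths. We perform such merging at every level of a recursion. Zheng and Prigan~\cite{zp} obtain $\tO(n^{3/2})$ time for arbitrary lengths. They show that normalized distances to a face behave like pseudolines, and that membership in a Voronoi cell reduces to one comparison within suitable intervals. Lemmas~\ref{le:unimodal} and~\ref{le:intervals} are versions of these two facts. They use them to find a maximum, while we derive a partition of the pairs. Treating small and large diameters differently appears in Abboud, Mozes and Weimann~\cite{amw}.

\paragraph{Computation model.}
We use the Word RAM and count each operation in $K$ as one step. The flow of the algorithm does not depend on the elements of $K$. Randomization is used only to break ties between paths, and the algorithms succeed with high probability.

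\paragraph{Roadmap.}
Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:cuts} and~\ref{sec:cycles} treat cuts and cycles, and do not depend on each other. Section~\ref{sec:radius} handles graphs of small radius, and Section~\ref{sec:final} proves the main results.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and
\[
 \Phi_G(a,B)=\sum_{b\in B}w(b)\,z^{d_G(a,b)}.
\]
The \DEF{size} of a product $A\times B$ is $|A|+|B|$. We use a standard property of range trees~\cite[Chapter~5]{bkos}. Consider $N$ items of two kinds, each with $O(1)$ numerical keys, and a conjunction of $O(1)$ comparisons between keys of the two kinds. The pairs that satisfy it can be partitioned, in $\tO(N)$ time, into products of total size $\tO(N)$.

\subsection{Tools for planar graphs}

\begin{theorem}\label{thm:tools}
The following hold for a connected, undirected plane graph with $n$ edges.
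\begin{enumerate}
\item[(a)] \textup{(Klein~\cite{klein}.)} Given a face, after $\tO(n)$ preprocessing the distance from any vertex of the face to any other vertex is available in $\tO(1)$ time.
\item[(b)] \textup{(Boneh et al.~\cite{bgmpw}.)} After $\tO(n^{4/3})$ preprocessing, any distance is available in $\tO(1)$ time.
\item[(c)] \textup{(Boneh et al.~\cite{bgmpw}; see also~\cite{mp}.)} Suppose that the edges have positive lengths, shortest paths are unique, and all inner faces are triangles. Take the $k$ vertices of the outer face as sites. After $\tO(n)$ preprocessing, the Voronoi diagram for any nonnegative additive weights without ties can be built in $\tO(k)$ time. In particular, we obtain the $O(k)$ triangles whose vertices lie in three different cells, together with those cells.
\item[(d)] \textup{(Klein, Plotkin and Rao~\cite{kpr}.)} For unit lengths and any $D\ge1$, we can delete $O(n/D)$ edges in $\tO(n)$ time so that vertices in the same remaining component have distance at most $D$ in the original graph.
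\item[(e)] \textup{(Miller~\cite{miller}.)} Suppose that there are no loops and all faces are triangles. Give the faces nonnegative weights, none exceeding $2/3$ of the total. In $O(n)$ time we can find a simple cycle of length $O(\sqrt n)$ with at most $2/3$ of the weight on each side.
\end{enumerate}
\end{theorem}

A function $\Delta$ on a cyclically ordered set is \DEF{unimodal} if there are no $i,j,k,l$, in this cyclic order, with $\min\{\Delta(i),\Delta(k)\}>\max\{\Delta(j),\Delta(l)\}$. Equivalently, each set $\{\Delta\ge\theta\}$ is a cyclic interval.

\begin{lemma}[See \cite{lp,zp}]\label{le:unimodal}
Let $p_0,\dots,p_{L-1}$ occur in this order along a facial walk of a plane digraph without negative cycles. If $u$ and $v$ reach every $p_i$, then $\Delta(i)=d(u,p_i)-d(v,p_i)$ is unimodal.
\end{lemma}
\begin{proof}
Suppose that $i,j,k,l$ violate the definition. By planarity, a shortest path from $v$ to $p_i$ or $p_k$ meets a shortest path from $u$ to $p_j$ or $p_l$. Say that the paths to $p_i$ and $p_j$ meet. Exchanging their suffixes gives $d(u,p_i)+d(v,p_j)\le d(v,p_i)+d(u,p_j)$. Thus $\Delta(i)\le\Delta(j)$, a contradiction.
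\end{proof}

Reversing the arcs gives the same statement for distances from the $p_i$.

\subsection{Profiles and patterns}\label{sec:patterns}

A \DEF{profile} is a function $x\colon\ZZ_L\to\ZZ$ with $|x(i+1)-x(i)|=1$ for all $i$. Its \DEF{pattern} is the set $\{i\mid x(i+1)>x(i)\}$, which has $L/2$ elements and determines $x$ up to a constant. Two profiles differ by a \DEF{step} if their difference is $c+2\cdot\one_I$, where $c$ is a constant and $I\ne\ZZ_L$ is a possibly empty cyclic interval. Their patterns then differ in at most two indices.

Two sets $X,Y$ of equal size are \DEF{weakly separated} if there are no $i,j,k,l$ in cyclic order with $i,k\in X\setminus Y$ and $j,l\in Y\setminus X$. A unimodal function cannot increase, decrease, increase and decrease around the cycle. Hence profiles with a unimodal difference have weakly separated patterns, as observed in~\cite{fmw}.

Let $\mathcal C$ be a family of $k$-sets. A \DEF{clique} consists of all members of $\mathcal C$ that contain a given $(k-1)$-set, or of all members contained in a given $(k+1)$-set, provided that there are at least three of them.

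\begin{theorem}[\cite{lz,ops}]\label{thm:weak}
A family of pairwise weakly separated $k$-subsets of $\ZZ_L$ has at most $k(L-k)+1$ members. The sum of the cardinalities of its cliques is $O(L^2)$.
\end{theorem}

The first statement is due to Leclerc and Zelevinsky. Oh, Postnikov and Speyer~\cite[Section~9]{ops} show that the cliques are the vertex sets of distinct faces of a simple plane graph on $\mathcal C$, the plabic tiling. Euler's formula then gives the second statement.

A \DEF{disk} is a connected, bipartite, unit-length plane graph $H$ whose outer boundary is a simple cycle $p_0,\dots,p_{L-1}$. Each vertex $v$ has the profile $x_v(i)=d_H(v,p_i)$. For adjacent $u,v$, the function $x_u-x_v$ is unimodal with values $\pm1$, so it is a step.

Fix $i$. If $i$ is in the pattern of $v$, then it is in the pattern of every vertex on a shortest path from $v$ to $p_i$. Otherwise it is absent along a shortest path from $v$ to $p_{i+1}$. Both classes of vertices are therefore connected, and the edges between them form a simple dual cycle through the outer face. We call it the \DEF{bisector} of $i$; these cycles were studied in~\cite{mww}.

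\begin{lemma}\label{le:steps}
For a disk with $n$ edges, in $\tO(n)$ time we can compute the step along every edge and obtain $\tO(1)$-time access to all values $x_v(i)$.
\end{lemma}
\begin{proof}
Access is given by Theorem~\ref{thm:tools}(a). We trace the bisector of $i$ starting at $p_ip_{i+1}$. Along the walk of each face that it enters, membership of $i$ in the pattern changes exactly twice. We know one change and find the other by binary search. Each edge lies in at most two bisectors, so the total time is $\tO(n)$. The bisectors through an edge and $O(1)$ queries determine its step.
\end{proof}

A \DEF{tour} is a walk in a disk, given with the profile of its first vertex and the step along each edge. With a persistent segment tree, a tour of length $m$ gives $\tO(1)$-time access to its profiles after $\tO(L+m)$ preprocessing.

\subsection{Monge matrices}

An integer matrix $M$ is \DEF{Monge} if $M(j,i)-M(j',i)$ is nondecreasing in $i$ whenever $j<j'$. We use $\otimes$ for the min-plus product, so that $(y\otimes M)(i)=\min_j\{y(j)+M(j,i)\}$. An integer vector is a \DEF{small change} if it is piecewise constant with $O(1)$ pieces and its entries differ from each other by $O(1)$.

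\begin{lemma}\label{le:monge}
Let $M$ be Monge, and let $y,y'$ be integer vectors whose difference is a given small change. Then $y'\otimes M-y\otimes M$ is a small change. It can be found with $\tO(1)$ queries of the form $\min_{j\in J}\{y(j)+M(j,i)\}$, where $J$ is an interval.
\end{lemma}
\begin{proof}
Let $y'-y$ equal $c_h$ on the $h$th piece $J_h$, and let $g_h(i)$ be the answer to the query for $J_h$ and $i$. Each difference $g_h-g_{h'}$ is monotone in $i$. Put $C=\max c_h-\min c_h$. The value $\min_h(g_h+c_h)-\min_h g_h$ lies between $\min c_h$ and $\max c_h$, and is determined by these differences truncated to $[-C,C]$. Each truncated difference changes $O(1)$ times, at positions that binary search finds.
\end{proof}

The \DEF{condensed form} of a matrix lists its first row, its first column, and its nonzero mixed differences $M(j+1,i)+M(j,i+1)-M(j,i)-M(j+1,i+1)$. After near-linear preprocessing it gives $\tO(1)$-time access to the entries, by range counting. The product of two Monge matrices is Monge, and its condensed form has size linear in theirs and can be computed in near-linear time~\cite[Theorems~1.1 and~1.2]{ggk}. This extends an algorithm of Tiskin~\cite{tiskin}.

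Suppose that a Monge matrix has dimensions $O(D)$ and that adjacent entries differ by $\pm1$. Then each pair of consecutive rows has at most one nonzero mixed difference. Thus $\tO(D)$ entry queries give a condensed form of size $O(D)$.

\section{Small cuts}\label{sec:cuts}

Let $G$ be a plane graph with $n$ vertices, and let $V=A\sqcup B$, where $G[A]$ and $G[B]$ are connected. The edges $e_t=a_tb_t$, $t\in[k]$, between $A$ and $B$ form a simple dual cycle, and we index them in this cyclic order. A \DEF{block} is a product $A'\times B'$ together with a vertex $h$ such that $d_G(a,b)=d_G(a,h)+d_G(h,b)$ for all its pairs. Our aim is to partition $A\times B$ into blocks.

In this section we add tiny random numbers with $O(\log n)$ bits to the edge lengths. With high probability, shortest paths become unique in all the graphs considered, and they remain shortest for the original lengths. Blocks for the new lengths are therefore blocks for the original ones. Put $y_b(t)=d_{G[B]}(b_t,b)$.

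\subsection{Voronoi cells and intervals}

\begin{lemma}[See \cite{gkmsw,zp}]\label{le:intervals}
Let $k\ge3$. In $\tO(nk)$ time we can fix linear orders $\prec_t$ on $B$, for $t\in[k]$, and build a data structure for the following queries. We are given $\alpha\in[0,2n]^k$ such that $\alpha+y_b$ has a unique minimizer for each $b\in B$. In $\tO(k)$ time we partition each $(B,\prec_t)$ into intervals, $O(k)$ in total, and give each of them a label $\tau\ne t$. If $b$ is in such an interval and $t$ does not minimize $\alpha+y_b$, then
\[
 \alpha(\tau)+y_b(\tau)<\alpha(t)+y_b(t).
\]
\end{lemma}
\begin{proof}
Replace $A$ by $k$ sites, with site $t$ attached to $b_t$ by an edge of length $10n$. Join the sites in a cycle that bounds the outer face, and triangulate the other faces, using edges of perturbed length $100n$. With weights $\alpha$, each site lies in its own cell, and $b\in B$ lies in the cell of the minimizer of $\alpha+y_b$.

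For each $t$, compute the shortest path tree from site $t$. Walk around it, starting in the outer face, and list all arcs of the graph in the order in which they are met at their tails. Place each $b$ at the arc from its parent. This defines $\prec_t$.

The cell $X$ of $t$ is a subtree containing the root, and its complement is connected. The arcs leaving $X$ thus form a simple dual cycle and occur in the list in the order of this cycle. The first arc of the list is one of them. Label each $b$ with the site whose cell contains the head of the last leaving arc at or before $b$. Consecutive leaving arcs share a triangle, so the label changes only at triangles that meet three cells. Theorem~\ref{thm:tools}(c) gives all these changes.

Suppose that $b\notin X$, and let $u\to v$ be the first arc leaving $X$ on the tree path to $b$. The subtree of $v$ avoids $X$, so this arc determines the label $\tau$ of $b$. Site $\tau$ is strictly better than $t$ at $v$. Since $v$ is on the shortest path from $t$ to $b$, it is also strictly better at $b$.
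\end{proof}

\subsection{Across a cut}

\begin{lemma}\label{le:cut}
In $\tO(nk)$ time we can partition $A\times B$ into blocks of total size $\tO(nk)$, and compute $\Phi_G(a,B)$ for all $a\in A$.
\end{lemma}
\begin{proof}
With $O(k)$ shortest path trees we compute all $y_b(t)$ and all values
\[
 \alpha_a(t)=d_G(a,a_t)+|e_t|,\quad
 x_a(s)=d_{G[A]}(a,a_s),\quad
 \beta_b(s)=|e_s|+d_G(b_s,b),
\]
where $|e|$ is the length of $e$. The unique minimizer of $\alpha_a+y_b$ is the last cut edge on the shortest path from $a$ to $b$. That of $x_a+\beta_b$ is the first one. For $k\le2$, the minimizer is decided by at most one comparison between a key of $a$ and a key of $b$, and range trees give the blocks. Assume $k\ge3$.

Let $\first(a,t)$ be the first cut edge on the walk that follows the shortest path from $a$ to $a_t$ and then $e_t$. Let $\last(b,s)$ be the last cut edge on the walk that follows $e_s$ and then the shortest path from $b_s$ to $b$. Define
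\[
 A_{st}=\{a\mid\first(a,t)=s\},\qquad B_{st}=\{b\mid\last(b,s)=t\}.
\]
A pair with first cut edge $s$ and last cut edge $t$ belongs to $A_{st}\times B_{st}$. Within this product, the first cut edge is $s$ if and only if the last one is $t$. Call the pairs with this property \emph{good} and the others \emph{bad}. It suffices to partition the good pairs of each $A_{st}\times B_{st}$ into products, since these are blocks with $h=b_t$.

Apply Lemma~\ref{le:intervals} to every $\alpha_a$ and, with $A$ and $B$ exchanged, to every $\beta_b$. Fix $s,t$. For $a\in A_{st}$, each of its intervals in $(B,\prec_t)$ gives a \emph{row item} with a label $\tau$. For $b\in B_{st}$, each of its intervals in $(A,\prec_s)$ gives a \emph{column item} with a label $\sigma$, and we put $\tau'=\last(b,\sigma)$. Two items \emph{match} if the vertex of each lies in the interval of the other. Every pair of $A_{st}\times B_{st}$ comes from exactly one matching pair of items. Over all $s,t$ there are $O(nk)$ items.

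For a bad pair $(a,b)$, its matching items satisfy
\begin{equation}\label{eq:witness}
 \alpha_a(\rho)+y_b(\rho)<\alpha_a(t)+y_b(t)\qquad\text{for }\rho\in\{\tau,\tau'\}.
\end{equation}
For $\tau$ this is Lemma~\ref{le:intervals}. For $\tau'$ we have
\[
 \alpha_a(\tau')+y_b(\tau')\le x_a(\sigma)+\beta_b(\sigma)
 <x_a(s)+\beta_b(s)\le\alpha_a(t)+y_b(t).
\]
Here the middle inequality is again Lemma~\ref{le:intervals}. The second expression is the length of a walk with last cut edge $\tau'$, and the fourth is the length of a walk with first cut edge $s$, which gives the other two. Conversely, a good pair satisfies neither inequality in~\eqref{eq:witness}. So a matching pair can be tested in constant time. Column items with $\tau'=t$ match only in good pairs, and range trees handle them directly.

For the remaining items, order $[k]\setminus\{t\}$ as $t+1,\dots,t-1$ and consider an implicit balanced search tree on this order. The pairs $(\tau,\tau')$ with a given lowest common ancestor $m$ form $O(1)$ products. Group the items accordingly, placing each in $O(\log k)$ groups. In each group, use range trees to partition the matching pairs into products. Their total size over all $s,t$ is $\tO(nk)$. In each such product $A'\times B'$, one index $m$ lies weakly between $\tau$ and $\tau'$ for all pairs.

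Sort $B'$ by increasing $y_b(m)-y_b(t)$. We claim that the bad partners of each $a\in A'$ form a prefix. Otherwise, some $b'$ precedes some $b$, with $(a,b')$ good and $(a,b)$ bad. The function $\Delta=y_{b'}-y_b$ has $\Delta(m)\le\Delta(t)$. By~\eqref{eq:witness} and the goodness of $(a,b')$, it also has $\Delta(\tau),\Delta(\tau')>\Delta(t)$. Hence $m\notin\{\tau,\tau'\}$, and the indices $\tau,m,\tau',t$ contradict Lemma~\ref{le:unimodal}.

We find each prefix by binary search and use a one-dimensional range tree to partition the good pairs into products. Finally, for each block we compute $\sum_{b\in B'}w(b)z^{d_G(h,b)}$ once, with the original lengths, and multiply it by $z^{d_G(a,h)}$ for each $a\in A'$.
\end{proof}

\section{Short cycles}\label{sec:cycles}

Let $H_1,H_2$ be disks whose boundaries are both indexed by $\ZZ_L$. Denote their profiles by $x_a$ and $y_b$, respectively. For $A\subseteq V(H_1)$ and $B\subseteq V(H_2)$ we want to compute
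\[
 \Psi(a)=\sum_{b\in B}w(b)\,z^{\min_i\{x_a(i)+y_b(i)\}}\qquad\text{for all }a\in A.
\]

\subsection{Batched queries along a hierarchy}

A \DEF{hierarchy} is a binary tree that recursively partitions $A$ into sets $A_\nu$, with $O(1)$ vertices per leaf. Each node $\nu$ has a set $Z_\nu\subseteq\ZZ_L$ such that the patterns of $A_\nu$ agree outside $Z_\nu$. We assume that $A_\nu\ne\emptyset$ and $0\in Z_\nu$. Intersecting each set with that of its parent, we also assume that the sets $Z_\nu$ are nested.

\begin{lemma}\label{le:batch}
Suppose that we have a hierarchy, $\tO(1)$-time access to the profiles of $A$, and a tour of length $m$ that visits $B$. Then all values $\Psi(a)$ can be computed in time
\[
 \tO\Bigl(L+m+\sum_\nu\bigl(|Z_\nu|+\min\{m,|Z_\nu|^2\}\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
We first define the compressed profiles and then explain how to compute them.

For a node $\nu$, define a digraph $C_\nu$ on $\ZZ_L$ with arcs in both directions between consecutive positions. For $i\in Z_\nu$, both arcs between $i$ and $i+1$ have length $1$. Otherwise $i\to i+1$ has length $x_a(i+1)-x_a(i)$, which is the same for all $a\in A_\nu$, and the reverse arc has the opposite length. Each $x_a$ with $a\in A_\nu$ is a feasible potential. Thus there are no negative cycles, and the distances $\delta_\nu$ satisfy $x_a(j)\le x_a(i)+\delta_\nu(i,j)$. With
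\[
 y_b^\nu(i)=\min_j\{\delta_\nu(i,j)+y_b(j)\}
\]
we get $\min(x_a+y_b^\nu)=\min(x_a+y_b)$ for all $a\in A_\nu$.

All arcs have length $\pm1$, so $y_b^\nu(i)$ has the parity of $y_b(i)$, and $y_b^\nu$ is a profile. For $i\notin Z_\nu$, the two opposite arcs force its increment at $i$ to be opposite to that of $x_a$. Hence $y_b^\nu$ is determined by its values on $Z_\nu$, and $x_a+y_b^\nu$ attains its minimum on $Z_\nu$.

Draw $C_\nu$ around $H_2$ and add a one-way arc of length zero from each $i$ to $p_i$. In this plane digraph, $y_b^\nu(i)$ is the distance from $i$ to $b$. By Lemma~\ref{le:unimodal}, the profiles $y_b^\nu$ of adjacent vertices differ by a step, and their patterns are pairwise weakly separated. The patterns agree outside $Z_\nu$. Theorem~\ref{thm:weak}, applied to their restrictions to $Z_\nu$, shows that there are $O(|Z_\nu|^2)$ of them.

At $\nu$ we keep one profile for each pattern that occurs along the tour, normalized to vanish at $0$. Its weight is $\sum w(b)z^{y_b^\nu(0)}$, over the $b\in B$ with that pattern. We store these profiles, restricted to $Z_\nu$, as a sequence of length $O(1+\min\{m,|Z_\nu|^2\})$ given by its first member and its steps. Repeated members have weight zero. Initially we use the given tour, at an additional root with $Z=\ZZ_L$.

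Let $\mu$ be a child of $\nu$. Since $\delta_\mu\le\delta_\nu$, we have
\[
 y_b^\mu(i)=\min_j\{\delta_\mu(i,j)+y_b^\nu(j)\}.
\]
For $j\notin Z_\nu$, the terms for $j$ and $j+1$ are equal, so $j$ may be restricted to $Z_\nu$. Unroll $C_\mu$ to a line. Let $i$ range over $Z_\mu\subseteq[0,L)$ and $j$ over the lifts of $Z_\nu$ to $[-L,2L)$. Let $M(j,i)$ be the length of the direct path from $i$ to $j$. Then $y_b^\mu=y_b^\nu\otimes M$ on $Z_\mu$. The matrix $M$ is Monge, because two paths on a line whose ends are oppositely ordered must meet.

On each of the ranges $j\ge i$ and $j<i$, the entry $M(j,i)$ is a difference of two prefix sums of arc lengths. These sums are obtained from $O(|Z_\nu|)$ values of one profile of $A_\mu$. Two segment trees with range addition therefore answer the queries of Lemma~\ref{le:monge} in $\tO(1)$ time as we move along the sequence of $\nu$. This gives the first profile at $\mu$ in $\tO(|Z_\nu|)$ time, and each subsequent step in $\tO(1)$ time.

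A step changes at most two entries of the vector of consecutive differences. As in~\cite{fmw}, we recognize equal vectors by maintaining a binary tree over the entries, whose nodes are named through a dictionary of pairs of child names. We add up the weights of equal patterns, multiplied by the normalizing powers of $z$. The steps that reach a pattern for the first time form a spanning tree on the patterns. An Euler tour of this tree is the sequence for $\mu$.

At a leaf $\nu$, for each of its $O(1)$ vertices $a$, we traverse the sequence and maintain $\min(x_a+y)$ on $Z_\nu$ in a segment tree. This gives $\Psi(a)$.
\end{proof}

\subsection{Filling the faces}

The next lemma is the key to constructing a good hierarchy.

\begin{lemma}\label{le:fill}
Let $H$ be a disk with $n$ edges and boundary length $L$. In $\tO(n+L^2)$ time we can extend $H$ to a loopless plane graph $H^+$ with the same boundary, whose inner faces are $O(n+L^2)$ triangles. Every vertex $v$ of $H^+$ has a profile $x_v$, unchanged for $v\in V(H)$, such that:
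\begin{itemize}
\item the profiles of adjacent vertices differ by a step, which we compute;
\item $x_v(i)$ is the distance from $v$ to $p_i$ in a digraph with nonnegative lengths whose arcs follow edges of $H^+$.
\end{itemize}
\end{lemma}
\begin{proof}
The digraph starts with both orientations of each edge of $H$. A new vertex has only outgoing arcs when it is created, so existing distances never change. Edges for which no arc is specified carry none. By Lemma~\ref{le:unimodal}, all differences of profiles are unimodal throughout.

Inside each inner face, draw a simple cycle with one new vertex per corner of the face. Join each new vertex to its corner by an arc of length zero, and triangulate the strip between the two boundaries. Now every unfinished face is bounded by a simple cycle.

Consider such a face with more than three vertices. Let $u,v,v'$ be consecutive on it in clockwise order. After adding constants to their profiles, we can write
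\[
 x_v=x_u+2\cdot\one_I,\qquad x_{v'}=x_v+2\cdot\one_J.
\]
We use two operations.
\begin{enumerate}
\item If $I\cap J=\emptyset$ or $I\cup J=\ZZ_L$, add the edge $uv'$ and cut off the triangle. The function $\one_I+\one_J$ is unimodal and takes at most two consecutive values, so $uv'$ is a step.
\item Otherwise, if $J\not\subseteq I$, add a vertex $q$ joined to $u,v,v'$. It replaces $v$ on the unfinished face. Give it arcs to $u$ and $v'$ with lengths such that, up to a constant,
\[
 x_q=\min\{x_u+2,\;x_{v'}\}=x_u+2\cdot\one_{I\cup J}.
\]
This is a profile, being the minimum of two profiles of equal parity. The differences along $uq$, $vq$ and $qv'$ are given by the sets $I\cup J$, $J\setminus I$ and $I\cap J$. These are intervals by unimodality.
\end{enumerate}
Some operation is always available. If not, each interval around the face is nonempty and contains the next one, so they are all the same proper interval. But the differences around the face sum to zero. With a queue of eligible corners, each operation takes constant time.

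The first operation shortens a face, so it is used $O(n)$ times. We bound the number of uses of the second one at any moment of the process, which also proves termination. The sets $I$, $J\setminus I$ and $I\cup J$ are nonempty proper intervals. So the triangle $uvq$ has three distinct patterns, any two of which differ by one exchange. Three such sets belong to a common clique of the current family of patterns. By Theorem~\ref{thm:weak}, it suffices to show that a clique with $c$ members accounts for at most $2c$ triangular faces.

Suppose first that the clique is $\{X\cup\{i\}\mid i\in S\}$, with $|X|=L/2-1$. Let $\xi\colon\ZZ_L\to\mathbb R$ have increments $1+2/L$ at the indices of $X$ and $-1+2/L$ elsewhere. These increments sum to zero. If $x$ has pattern $X\cup\{i\}$, then $x-\xi$ decreases everywhere except between $i$ and $i+1$. Its unique minimizer is $i$. For a clique $\{X\setminus\{i\}\mid i\in S\}$, use the increments $1-2/L$ on $X$ and $-1-2/L$ elsewhere. The unique minimizer is then $i+1$.

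In either case, color each vertex $v$ with the smallest index minimizing $x_v-\xi$. The members of the clique get $c$ different colors. If $v$ has color $j$, so does every vertex on a shortest path from $v$ to $p_j$. Hence the color classes are connected. Suppose that $t$ triangular faces have three of these $c$ colors. Put a vertex in each such face, join it to the three corners, and contract the color classes. The added edges form a simple bipartite planar graph with $t+c$ vertices and $3t$ edges. Thus $3t\le2(t+c)$, that is, $t\le2c$.
\end{proof}

\subsection{Across a cycle}

\begin{lemma}\label{le:cycle}
All values $\Psi(a)$ can be computed
\begin{enumerate}
\item[(a)] in $\tO(n+L^2)$ time, given the disks $H_1,H_2$ with at most $n$ edges;
\item[(b)] in $\tO(L+m^{3/2})$ time, given only two tours of length at most $m$ that visit $A$ and $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
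For (b), halve the tour of $A$ recursively. A subtour of length $g$ changes $O(g)$ indices, which we take as $Z_\nu$. In Lemma~\ref{le:batch}, the corresponding level costs $\tO((m/g)(g+\min\{m,g^2\}))=\tO(m^{3/2})$.

For (a), a spanning tree of $H_2$ and Lemma~\ref{le:steps} give a tour that visits $B$. Apply Lemma~\ref{le:fill} to $H_1$, and assign each vertex of $A$ to one incident triangle. We partition the triangles recursively with cycle separators, in the manner of Klein, Mozes and Sommer~\cite{kms}.

A \emph{piece} is a connected subgraph of $H_1^+$ that owns some of the triangles it contains. Its other faces are \emph{holes}. Let $t$ be the number of its own triangles and $b$ the total length of its holes. The initial piece is $H_1^+$, with $b=L$.

The set $Z$ of a piece consists of $0$ and the indices changed by the steps along its holes, so $|Z|\le2b+1$. To see that this is valid, suppose that two patterns of the piece disagree at $i$. By connectivity, some edge of the piece is in the bisector of $i$. The argument of Section~\ref{sec:patterns} applies to $H_1^+$, so this bisector is a dual cycle through the outer face. Following it through the own triangles, we reach an edge on a hole.

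To split a piece with $t\ge2$, put a temporary vertex in each hole and join it to all the corners. This creates $b$ temporary triangles. Apply Theorem~\ref{thm:tools}(e), with unit weights on the own triangles at even levels and on the temporary triangles at odd levels. The children are the two closed sides with the temporary vertices removed. They are connected, because the neighbors of a temporary vertex within a side are joined along its hole. Children without own triangles are discarded. The recursion has depth $O(\log n)$.

Suppose that the sides contain $\beta_1$ and $\beta_2$ temporary triangles, with $\beta_1+\beta_2=b$. The children have hole lengths $b_j\le\beta_j+O(\sqrt{t+b})$. Therefore
\[
 b_1^2+b_2^2\le1.1(\beta_1^2+\beta_2^2)+O(t+b)\le1.2(\beta_1^2+\beta_2^2)+O(t),
\]
where we used $\beta_1^2+\beta_2^2\ge b^2/2$. We have $\beta_1^2+\beta_2^2\le b^2$ at even levels and $\beta_1^2+\beta_2^2\le\frac59b^2$ at odd levels. Since $1.2^2\cdot\frac59<1$, the sum of $b^2$ over any level is $O(n+L^2)$. Thus $\sum_\nu|Z_\nu|^2=\tO(n+L^2)$, and Lemma~\ref{le:batch} finishes the proof.
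\end{proof}

\section{Graphs of small radius}\label{sec:radius}

Let $H$ be a simple, connected, bipartite plane graph with $n\ge3$ vertices. Let $T$ be a breadth-first search tree of depth at most $D$. A path in $T$ between a vertex and one of its ancestors is \DEF{vertical}. Vertical paths are shortest paths in $H$.

\subsection{Fundamental cycles}

Triangulate $H$ with \DEF{virtual} edges, keeping it simple. Paths may not use these edges. Each edge $e=uv$ outside $T$, real or virtual, defines a fundamental cycle $C_e$. If $e$ is virtual, we replace it in $C_e$ by a new \DEF{closing path} of length $d_T(u,v)$. A \DEF{side} of $e$ consists of $C_e$ and the part of $H$ on one side of it. Both sides are disks with boundary length $O(D)$. A closing path can always be replaced by the tree path with the same ends, so it shortens no distance.

\begin{lemma}\label{le:sides}
Let $H_1,H_2$ be the sides of $e$, and let $a\in V(H_1)$ and $b\in V(H_2)$ be vertices of $H$. Then
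$d_H(a,b)=\min_{p\in C_e}\{d_{H_1}(a,p)+d_{H_2}(p,b)\}$.
\end{lemma}
\begin{proof}
Every term is at least $d_H(a,b)$. The vertices of $H$ on $C_e$ can be partitioned into at most two vertical paths. Follow a shortest path from $a$ to $b$. Whenever it reaches one of the two, reroute it along that path to its last vertex there. The result is a shortest path that starts in $H_1$, ends in $H_2$, and makes at most one excursion between the two vertical paths. The excursion lies in one side. Splitting the path just before or just after it gives a suitable $p$.
\end{proof}

The edges outside $T$ form a spanning tree $T^*$ of the dual of the triangulation, with maximum degree three. A \DEF{region} is a subtree of $T^*$. Its \DEF{boundary edges} are the edges of $T^*$ that leave it, and its size is its number of triangles. We split regions recursively by deleting one edge. A region with at most three boundary edges is split at a centroid edge. A region with four is split at an edge that leaves two of them on each side. Thus every region has at most four boundary edges, and the depth is $O(\log n)$.

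The triangles of a region of size $m$, glued along its edges of $T^*$, form a polygon with $m+2$ sides. Removing the boundary edges from the polygon leaves $O(1)$ walks in $T$ of total length $O(m)$. We call them the \DEF{walks} of the region. They visit all the vertices of its triangles.

\subsection{Distances within a side}

A small region may have large sides, so we cannot afford to process its sides explicitly. A \DEF{summary} of a side of $e$ is the condensed matrix of the distances, within that side, between the two vertical paths of $C_e$. The matrix is Monge for suitable orientations of the paths, by the usual crossing argument, and its condensed form has size $O(D)$. It gives $\tO(1)$-time access to the distance within the side between any two vertices of $H$ on $C_e$.

\begin{lemma}\label{le:transfer}
Let $R$ be a region of size $m$, let $e$ be one of its boundary edges, and let $H_1$ be the side of $e$ that contains $R$. Suppose that, for every other boundary edge $f$, we have a summary of the side $O_f$ that does not contain $R$. Then we can compute
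\begin{enumerate}
\item[(a)] a summary of $H_1$ in $\tO(m+D)$ time;
\item[(b)] the walks of $R$, as tours in $H_1$, in $\tO(D+m\sqrt D)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the smallest subtree of $T$ that contains the ends of the boundary edges. It has $O(D)$ edges. The faces of the graph formed by $S$ and the boundary edges are the interiors of the sides not containing $R$, and one more face made of the triangles of $R$. Cut out this last face, duplicating the vertices and edges that repeat on its boundary, and replace its virtual boundary edges by closing paths. With the real edges inside it, we obtain a disk $Q$ of size $O(m+D)$. The walks of $R$ lift to $Q$. Apply Lemma~\ref{le:steps} to $Q$. We call $Q$ and the disks $O_f$, $f\ne e$, the \emph{parts}.

Partition $V(S)$ into $O(1)$ vertical paths, called \emph{segments}, as follows. The top vertex, the branching vertices and the ends of boundary edges are singletons. The remaining segments are the paths between them. The boundary of each part consists of $O(1)$ disjoint copies of segments, joined by edges or closing paths. The distance matrix between two such copies, within their part, is Monge after possibly reversing its columns. We compute all these matrices in condensed form in $\tO(D)$ time. Reversing both rows and columns preserves the Monge property. Hence any product of $O(1)$ of them along common segments is also Monge up to reversal, and can be computed in $\tO(D)$ time.

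Consider a shortest path in $H_1$ that ends on $S$ and avoids the closing path. Reroute it as in Lemma~\ref{le:sides}, so that it meets each segment in one subpath. It is then a concatenation of $O(1)$ paths, each in one part, that are joined at segments. Conversely, any such concatenation gives a walk of the same length in $H_1$. So the distance matrix of $H_1$ between two segments is the entrywise minimum of $O(1)$ products as above. This gives $\tO(1)$-time access to the entries of the summary, and hence its condensed form. This proves (a).

For (b), fix a segment $\Gamma$ on $C_e$. By the same decomposition, the distances in $H_1$ from the current vertex of a walk to $\Gamma$ are the entrywise minimum of $O(1)$ vectors
\[
 g_h=y_h\otimes M_h.
\]
Here $y_h$ lists the distances in $Q$ from the current vertex to a copy of a segment, and $M_h$ is one of the products, which does not depend on the vertex. The rows of a Monge matrix, shifted by arbitrary constants, pairwise change order at most once. Thus the lower envelope of $r$ rows can be built in $\tO(r)$ time. In particular, we obtain the initial vectors $g_h$ in $\tO(D)$ time.

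Along an edge of the walk, each $y_h$ undergoes a known small change. Divide its indices into buckets of $\lceil\sqrt D\rceil$ consecutive indices. For each bucket, store a pending additive constant and the lower envelope of its functions $i\mapsto y_h(j)+M_h(j,i)$. A small change rebuilds $O(1)$ buckets and updates the constants of the others. Updates and the queries of Lemma~\ref{le:monge} thus take $\tO(\sqrt D)$ time. In this time we find the small change of every $g_h$.

It remains to find the change of $\min_h g_h$. It has $O(1)$ pieces, because it is the restriction of a step in $H_1$. Split $\Gamma$ into $O(1)$ intervals on which the changes of all $g_h$ are constant. In such an interval, the change of the minimum at $i$ is determined by the point $(g_h(i)-g_{h'}(i))_{h,h'}$, with its coordinates truncated to a constant range. Each possible value therefore corresponds to a union of $O(1)$ boxes in constant dimension.

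Divide $\Gamma$ into buckets as well. For each one, keep the values $g_h(i)$, a range tree on these points, and pending constants. By testing whole buckets with emptiness queries and scanning $O(1)$ buckets, we find the next position where the change takes a different value in $\tO(\sqrt D)$ time. Updating the buckets takes the same time.

Finally, if $e=uv$ has a closing path of length $\ell$, the distance to its $j$th vertex is $\min\{d(\cdot,u)+j,\;d(\cdot,v)+\ell-j\}$, and its change is found directly. Together these changes give the step on $C_e$.
\end{proof}

\subsection{Summing over the regions}

\begin{theorem}\label{thm:radius}
Let $H$ be a connected, bipartite, unit-length planar graph with $n$ vertices and radius at most $D$, where $D\ge\sqrt n$. In $\tO(nD^{2/3})$ time we can compute $\Phi_H(a,V(H))$ for all vertices $a$.
\end{theorem}
\begin{proof}
Assign each vertex to one incident triangle, and let $V_R$ be the set of vertices assigned to the region $R$. Stop the recursion at regions of size at most $D^{2/3}$. For these we handle the pairs of $V_R$ one by one, using Theorem~\ref{thm:tools}(b). This takes $\tO(n^{4/3}+nD^{2/3})=\tO(nD^{2/3})$ time.

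Process the other regions from the top down. Suppose that a region of size $m$ is split at $e$ into $R_1$ and $R_2$. Applying Lemma~\ref{le:transfer}(a) to both children gives summaries of the two sides of $e$. This maintains the summaries needed further down. By Lemma~\ref{le:sides}, the values $\Phi_H(a,V_{R_2})$ for $a\in V_{R_1}$ are an instance of the problem of Section~\ref{sec:cycles}, and likewise with the children exchanged.

If $m>D^{4/3}$, we construct the sides and use Lemma~\ref{le:cycle}(a). This takes $\tO(n+D^2)=\tO(D^2)$ time. If $D^{2/3}<m\le D^{4/3}$, we use Lemma~\ref{le:transfer}(b), assign each vertex to one walk of its region, and apply Lemma~\ref{le:cycle}(b) to the $O(1)$ pairs of walks. This takes $\tO(D+m\sqrt D+m^{3/2})$ time. In both cases the cost is $\tO(mD^{2/3})$. The sizes of all regions sum to $O(n\log n)$.
\end{proof}

\section{Final algorithm}\label{sec:final}

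\begin{theorem}\label{thm:main}
Let $G$ be a connected, undirected, unit-length planar graph with $n$ vertices. With $\tO(n^{7/5})$ word operations and operations in $K$, we can compute $\Phi_G(a,V)$ for all $a\in V$.
\end{theorem}
\begin{proof}
We may assume that $G$ is bipartite. Indeed, we can subdivide every edge, give weight zero to the new vertices, and use $\zeta$ in place of $z$, in the ring $K[\zeta]/(\zeta^2-z)$.

Let $D=\lceil n^{3/5}\rceil$. Apply Theorem~\ref{thm:tools}(d) and call the components \emph{clusters}. If $C$ is a cluster and $B$ is a component of $G-C$, then $G-B$ is connected. So Lemma~\ref{le:cut} gives $\Phi_G(a,B)$ for all $a\in C$. Each deleted edge occurs in at most two of these cuts. Thus we obtain $\Phi_G(a,V\setminus C)$, for all clusters $C$ and all $a\in C$, in $\tO(n^2/D)$ time.

Compute breadth-first search levels from any vertex. Let $U_j$ be the union of the clusters whose smallest level is in $[jD,(j+1)D)$. All its levels are in $[jD,(j+2)D)$. For each nonempty $U_j$, form $H_j$ by deleting the levels greater than $(j+3)D$ and, if $j\ge1$, contracting the levels up to $(j-1)D$ to one vertex. After removing loops and parallel edges, $H_j$ is a connected, bipartite planar graph of radius at most $4D$. The graphs $H_j$ have $O(n)$ vertices in total.

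Between vertices of $U_j$, the paths of length at most $D$ are the same in $G$ and in $H_j$. Hence the distances within each cluster $C\subseteq U_j$ are preserved. For $a\in C$ we get
\begin{equation}\label{eq:final}
 \Phi_G(a,V)=\Phi_G(a,V\setminus C)+\Phi_{H_j}(a,U_j)-\Phi_{H_j}(a,U_j\setminus C).
\end{equation}
In $H_j$, give weight zero to the vertices outside $U_j$. Theorem~\ref{thm:radius} gives the second terms in $\tO(nD^{2/3})$ total time. The third terms are computed like the first ones, with cuts in $H_j$, in $\tO(n^2/D)$ total time. Both bounds are $\tO(n^{7/5})$.
\end{proof}

The only subtraction in $K$ is the one in~\eqref{eq:final}. Apart from powers of $z$, every earlier value is a sum of terms $w(b)z^j$ with $|j|=O(n)$, where each vertex $b$ occurs at most once.

\begin{corollary}
Let $G$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] On the Word RAM, $W(G)$ and all sums $\sum_b d_G(a,b)$ can be computed in $\tO(n^{7/5})$ time.
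\item[(b)] With unit-cost addition, subtraction, multiplication and comparison of integers, the distance distribution and the fraction $\IGL(G)$ can be computed in $\tO(n^{7/5})$ time.
\item[(c)] On the Word RAM, for $0<\eps<1/2$, $\IGL(G)$ and all sums $\sum_{b\ne a}1/d_G(a,b)$ can be computed with relative error $\eps$ in $\tO(n^{7/5})\log^{O(1)}(1/\eps)$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
We take $w=1$ throughout. For (a), use $K=\ZZ[\eta]/(\eta^2)$ and $z=1+\eta$. Then $z^d=1+d\eta$, and all coefficients have $O(\log n)$ bits.

For (b), use $z=n^2+1$ and $K=\ZZ[1/z]$, storing each element as an integer times a power of $z$. The integers have $O(n\log n)$ bits. We obtain $\sum_jN_jz^j$, where $N_j<z$ is the number of ordered pairs at distance $j$. Starting from the highest power, each $N_j$ is found by binary search with $O(\log n)$ operations. Then $\IGL(G)=\sum_{j\ge1}N_j/(2j)$.

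For (c), the function $1/d$ on $[1,n]$ is approximated with relative error $\eps/2$ by an explicit sum $\sum_i c_ie^{-t_id}$ with $\log^{O(1)}(n/\eps)$ terms, where $0<c_i,t_i\le(n/\eps)^{O(1)}$; see Sachdeva and Vishnoi~\cite[Lemma~1.2]{sv}. We run the algorithm for each $z=e^{-t_i}$ and remove the term $b=a$. Each term of~\eqref{eq:final} is at most $n$ and is computed without subtractions. Floating-point numbers with $O(\log(n/\eps))$ bits in the mantissa and the exponent therefore give absolute error $(\eps/n)^c$, for any desired constant $c$. This suffices, because each desired sum is at least $1$ when $n\ge2$.
\end{proof}

Long integers are not needed to obtain the distribution in subquadratic time.

\begin{corollary}
On the Word RAM, the distance distribution of $G$ can be computed in $\tO(n^{16/9})$ time.
\end{corollary}
\begin{proof}
Subdivide the edges and count only pairs of original vertices. We use~\eqref{eq:final} with $D=\lceil n^{4/9}\rceil$, summed over these vertices $a$, as an identity between polynomials in $z$.

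The second term has degree at most $8D$. We evaluate it at $8D+1$ nonzero points modulo a prime between $n^2$ and $2n^2$, and interpolate. By Theorem~\ref{thm:radius} with radius bound $\Theta(\sqrt n)$, this takes $\tO(Dn^{4/3})$ time.

For the other terms we use the blocks of Lemma~\ref{le:cut}. Consider a block of size $s$ whose distances are at most $\Delta$. Its distribution can be found by enumeration or by one convolution, in $\tO(\min\{s^2,s+\Delta\})=\tO(s\sqrt\Delta)$ time. The third term thus takes $\tO(n^2/\sqrt D)$ time.

For the first term, we choose the clusters at all scales $D_i=2^iD$ together, deleting no edges once $D_i\ge n$. The clusters of scale $i$ are the components left after deleting the edges given by Theorem~\ref{thm:tools}(d) for all scales $i'\ge i$. These are $O(n/D_i)$ edges. The clusters are nested, and we use those of scale $0$ in~\eqref{eq:final}. For a cluster $C$ of scale $i$ with parent $C'$, restrict the blocks of its cuts to $C\times(C'\setminus C)$. Their distances are at most $2D_i$, so scale $i$ takes $\tO(n^2/\sqrt{D_i})$ time. Each ordered pair in different clusters of scale $0$ is counted once.

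The total is $\tO(Dn^{4/3}+n^2/\sqrt D)=\tO(n^{16/9})$.
\end{proof}

\section{Conclusions}

The results extend to edge lengths that are polylogarithmically bounded positive integers, by subdividing the edges. The weights $w$ allow us to restrict the sums to marked vertices.

For sums of arbitrary functions of the distances, some restriction on the lengths is necessary. Consider a star with algebraically independent edge lengths. Its $\binom n2$ distances are pairwise nonproportional linear forms. By Kummer theory, $\sum\sqrt{d_G(u,v)}$ has degree $2^{\binom n2}$ over the field generated by the lengths. Each square root at most doubles the degree, so an exact computation with field operations and square roots needs $\binom n2$ steps.

We do not claim that the exponent $7/5$ is optimal. Improving Lemma~\ref{le:cycle}(b) to $\tO(L+m\sqrt L)$ would give $\tO(n^{4/3})$ time, by stopping the recursion at size $\sqrt D$ and taking $D=n^{2/3}$. Whether the Wiener index of unweighted planar graphs can be computed in near-linear time remains open.

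\end{document}
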